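\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\homol}{\mathbb{H}}
\newcommand{\borel}{\mathcal{P}}
\newcommand{\class}{\mathcal{X}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Stability and Minimax Rates for the\\ Persistent Homology of Fr\'echet Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
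Hang, M\'emoli and Mio proved that persistence diagrams derived from the Fr\'echet function of order $p$ are stable under the $p$-Wasserstein distance. They deduced a rate of convergence for empirical diagrams that deteriorates with the dimension. We obtain the optimal form of both results. The best stability bound that depends only on the two measures is a distance defined by Kat\v{e}tov functions, which is locally equivalent to the $1$-Wasserstein distance away from Dirac measures. For estimation, we determine the minimax risk over compact spaces with prescribed bounds on their covering numbers, up to constants that depend only on $p$, for every $p\geq1$, sample size and homological degree. The empirical diagram attains it. On Riemannian manifolds of any dimension, the worst-case rate is exactly $n^{-1/\max\{2,p\}}$. On spaces of negative type, the same rate holds with a constant free of dimension.
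\end{abstract}

\section{Introduction}

The subject of this paper is the accuracy with which the shape of a probability distribution, as recorded by persistent homology, can be recovered from a sample. Let $(X,d,\alpha)$ be a compact metric space with a Borel probability measure (an $mm$-space) and let $1\leq p<\infty$. The $p$th root of its Fr\'echet function is the {\em centrality function}
\begin{equation}
\sigma_\alpha(x)=\Big(\int_X d(x,y)^p\,d\alpha(y)\Big)^{1/p}.
\end{equation}
Hang, M\'emoli and Mio \cite{hmm} summarize $\alpha$ by the persistence diagrams $PD_i^\ast(\alpha)$ of the sublevel sets of $\sigma_\alpha$, trimmed at the maximum by a cone construction. Their stability theorem \cite[Theorem 4.6]{hmm} bounds the bottleneck distance $d_B$ by a pseudo-metric $\delta_p$, which on a fixed space is at most the Wasserstein distance $w_p$. For triangulable $X$, they deduce that the empirical measure $\alpha_n$ of $n$ independent draws satisfies
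\begin{equation}\label{E:old}
\ex\, d_B\big(PD_i^\ast(\alpha_n),PD_i^\ast(\alpha)\big)\leq Cn^{-1/s}\qquad\text{for } s>d_p^\ast(\alpha)
\end{equation}
\cite[Theorem 4.8]{hmm}. Here $d_p^\ast(\alpha)$ is the upper Wasserstein dimension of Weed and Bach \cite{weedbach}, which is at least $2p$ and at least the Hausdorff dimension of $\alpha$.

Much is lost in passing through $w_p$. As an illustration, take $p=2$ and the uniform distribution on a round sphere of dimension $100$. Then \eqref{E:old} gives a rate slower than $n^{-1/100}$. We shall see that the error is at most $Cn^{-1/2}$, with a single constant $C$ for all distributions on unit spheres of all dimensions. Our goal is to find out what is true in general.

We begin with stability. We identify the least upper bound for the bottleneck distance that depends on the two measures but not on the ambient space. It is a distance $\kappa_p$ with $w_1\leq\kappa_p\leq w_p$, and it is locally equivalent to $w_1$ away from Dirac measures (Proposition \ref{P:compare} and Theorem \ref{T:stab}). Thus $d_p^\ast$ can always be replaced by $d_1^\ast$ in \eqref{E:old}. Any further gain must come from the geometry of $X$.

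Our main result, Theorem \ref{T:main}, determines that gain in terms of covering numbers. Suppose that $\diam X\leq1$ and that $X$ is covered by at most $2^{E_k}$ balls of radius $\eps_k=2^{-k}$, where $(E_k)_{k\geq1}$ is any non-decreasing sequence with $E_k\geq k$. Put $h_k=\min\{1,E_k/n\}$. Up to constants that depend only on $p$, the worst expected error of the empirical diagram is
\begin{equation}\label{E:phi}
\Phi_{n,p}(E)=
\begin{cases}
\displaystyle\sum_{k\geq1}\eps_k\sqrt{h_k}\,, & p\leq2,\\[3ex]
\displaystyle n^{-1/p}+\max_{k:\,h_k\leq\eps_k^p}\eps_k^{2-p/2}\sqrt{h_k}
+\Big(\sum_{k:\,h_k>\eps_k^p}\eps_k^ph_k\Big)^{1/p}, & p>2,
\end{cases}
\end{equation}
where an empty maximum is zero. No estimator does better, in any homological degree in which the problem is non-trivial. The formula has some unexpected features. In dimension $D\leq n$, that is, for $E_k=Dk$, it is of order
\[
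n^{-1/p}+\sqrt{D/n}\quad(p<4),\qquad\qquad n^{-1/p}+\Big(\frac Dn\log\frac{en}D\Big)^{2/p}\quad(p\geq4).
\]
For entropy of order $\eps^{-q}$, it is of order $n^{-1/\max\{2,p,q\}}$, with an additional factor $\log n$ if $p\leq q=2$ and $(\log n)^{1/p}$ if $p=q>2$. As an application, we find the exact worst-case rate on each individual closed Riemannian manifold and on each triangulable space of negative type (Theorem \ref{T:fixed}).

Let us compare these results with related work. The rates of Mio and Needham \cite{mioneedham} for merge trees of centrality functions, which carry additional structure, are also derived from $w_p$. The observable Wasserstein distance of dos Santos et al.\ \cite{observable} lies between $\kappa_p$ and $w_p$. In Euclidean space, $\sigma_\alpha$ is a distance-to-measure function with mass parameter one. Limit theorems and deviation bounds at the scale $n^{-1/2}$ for distance-to-measure functions are due to Chazal et al.\ \cite{robust,cmm}. Minimax rates for a different target, the diagram of the support of $\alpha$, are studied in \cite{cglm}. Two cases of our upper bound are routine consequences of Dudley's entropy bound \cite{dudley67}: the case $p=1$, and the rate $n^{-1/2}$ for a fixed measure on a finite-dimensional space. To our knowledge, the optimal stability bound, the uniform estimate \eqref{E:phi} for $p>1$, and the matching lower bounds are new.

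We also borrow several techniques. Chaining after localization about a Fr\'echet mean is familiar from the study of such means (cf.\,\cite{schotz}). The splitting of a Rademacher sum into an $\ell_1$ part and an $\ell_2$ part is the one studied by Montgomery-Smith \cite{ms}, and similar splittings are combined with chaining in \cite{mendelson}. Chaining functionals of $\ell_p$ type appear, with logarithmic factors, in the bounds of Dai, Kosov and Murasko \cite{dkm} for empirical $p$th moments over general function classes. The special feature of our class is that all distance functions are large in the same places, by the triangle inequality. The lower bounds use Le Cam's method with the second moment computation for mixtures \cite{ingster,tsybakov}.

Section \ref{S:prelim} fixes notation and Section \ref{S:stab} treats stability. Section \ref{S:est} proves the minimax theorem. Section \ref{S:fixed} deals with manifolds and spaces of negative type, and Section \ref{S:final} discusses the scope of the results.

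\section{Topology of Centrality Functions}\label{S:prelim}

All metric spaces are compact, and $\borel(X)$ denotes the set of Borel probability measures on $X$. We fix $p\in[1,\infty)$ and put $r=\max\{2,p\}$. The notation $a\lesssim b$ means that $a\leq Cb$ with $C$ depending only on $p$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. We write $\|\cdot\|_{p,\alpha}$ for the norm of $\mathbb{L}_p(\alpha)$ and $m_\alpha=\min\sigma_\alpha$. Note that $m_\alpha=0$ only for Dirac measures. By Minkowski's inequality,
\begin{equation}\label{E:kat}
|\sigma_\alpha(x)-\sigma_\alpha(x')|\leq d(x,x')\leq\sigma_\alpha(x)+\sigma_\alpha(x').
\end{equation}
We often use the elementary inequalities
\begin{equation}\label{E:power}
\max\{a,b\}^{p-1}|a-b|\leq|a^p-b^p|\leq p\max\{a,b\}^{p-1}|a-b|,\qquad a,b\geq0.
\end{equation}

A continuous function $f\colon X\to\real$ extends to the cone on $X$ by $f^\ast([x,s])=(1-s)f(x)+s\max f$. Following \cite{hmm}, let $\homol_i^\ast(f)$ be the persistence module given by the $i$th homology, over a fixed field, of the sublevel sets of $f^\ast$. At levels $t<\max f$, it agrees with the module $H_i(\{f\leq t\})$. At levels $t\geq\max f$, it is the homology of a point \cite[Proposition 3.5]{hmm}. With $d_I$ denoting the interleaving distance, put
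\[
\Delta_i^X(\alpha,\beta)=d_I\big(\homol_i^\ast(\sigma_\alpha),\homol_i^\ast(\sigma_\beta)\big).
\]
If $X$ is triangulable, the structure maps of sublevel set modules between distinct levels have finite rank. In that case, $\homol_i^\ast(\sigma_\alpha)$ has a diagram $PD_i^\ast(\alpha)$, and $\Delta_i^X(\alpha,\beta)=d_B(PD_i^\ast(\alpha),PD_i^\ast(\beta))$ by the isometry theorem \cite{structure}. None of our upper bounds requires triangulability.

\begin{lemma}\label{L:basic}
Let $f,f'\colon X\to\real$ be continuous and let $\mathbb{V},\mathbb{W}$ be persistence modules.
\begin{itemize}
\item[(i)] $d_I(\homol_i^\ast(f),\homol_i^\ast(f'))\leq\|f-f'\|_\infty$ for every $i\geq0$.
\item[(ii)] If $d_I(\mathbb{V},\mathbb{W})<\eps<\eps'$, then for every $t$,
\[
\rank(V_t\to V_{t+\eps+\eps'})\leq\rank(W_{t+\eps}\to W_{t+\eps'}).
\]
\item[(iii)] $\Delta_0^X(\alpha,\beta)\geq|m_\alpha-m_\beta|$ for all $\alpha,\beta\in\borel(X)$.
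\end{itemize}
\end{lemma}
\begin{proof}
Coning does not increase uniform distance, so inclusions of sublevel sets give (i). In (ii), an $\eps$-interleaving factors the first map through the second. For (iii), suppose that $m_\beta<m_\alpha$ and apply (ii) with $t=m_\beta$. All maps of $\homol_0^\ast(\sigma_\beta)$ starting at $t$ are non-zero, whereas $\homol_0^\ast(\sigma_\alpha)$ vanishes below $m_\alpha$.
\end{proof}

\section{Stability}\label{S:stab}

In this section, the measures live on a metric space $S$, and their diagrams are computed in a space $X\supseteq S$ whose metric extends that of $S$. One may take $X=S$.

\subsection{The Kat\v{e}tov Distance}

A {\em Kat\v{e}tov function} \cite{katetov} is a function $f\colon S\to[0,\infty)$ such that
\[
|f(y)-f(y')|\leq d(y,y')\leq f(y)+f(y')\qquad\text{for all } y,y'\in S.
\]
The restriction of $d(x,\cdot)$ to $S$ is an example, for any $x\in X$.

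\begin{definition}
For $\alpha,\beta\in\borel(S)$, let
$\kappa_p(\alpha,\beta)=\sup_f\big|\|f\|_{p,\alpha}-\|f\|_{p,\beta}\big|$,
the supremum being taken over all Kat\v{e}tov functions on $S$.
\end{definition}

\begin{proposition}\label{P:compare}
We have $w_1\leq\kappa_p\leq w_p$. If $\diam S\leq1$ and $m_\alpha=\min_S\sigma_\alpha>0$, then for every $\beta\in\borel(S)$,
\[
\kappa_p(\alpha,\beta)\leq p\,(1+2/m_\alpha)^{p-1}\,w_1(\alpha,\beta).
\]
\end{proposition}
\begin{proof}
Minkowski's inequality, applied to an optimal coupling, gives $\kappa_p\leq w_p$. If $v$ is $1$-Lipschitz, then $L+v$ is a Kat\v{e}tov function for large $L$, and $\|L+v\|_{p,\alpha}-L\to\int v\,d\alpha$ as $L\to\infty$. Kantorovich--Rubinstein duality now gives $w_1\leq\kappa_p$.

Let $f$ be a Kat\v{e}tov function, $a=\|f\|_{p,\alpha}$, and let $y$ minimize $f$. Then $m_\alpha\leq\sigma_\alpha(y)\leq f(y)+a\leq2a$ and $\max f\leq a+1$. Hence $f^p$ is Lipschitz with constant $p(a+1)^{p-1}$, and \eqref{E:power} yields
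\[
\big|a-\|f\|_{p,\beta}\big|\leq a^{1-p}\Big|\int f^p\,d(\alpha-\beta)\Big|\leq p(1+1/a)^{p-1}w_1(\alpha,\beta).\qedhere
\]
\end{proof}

\subsection{The Optimal Bound}

\begin{theorem}[Optimal Stability]\label{T:stab}
Let $\alpha,\beta\in\borel(S)$ and $i\geq0$.
\begin{itemize}
\item[(i)] $\Delta_i^X(\alpha,\beta)\leq\kappa_p(\alpha,\beta)$ for every $X\supseteq S$.
\item[(ii)] If $S$ is triangulable, then the supremum of $\Delta_i^X(\alpha,\beta)$ over all triangulable $X\supseteq S$ equals $\kappa_p(\alpha,\beta)$.
\item[(iii)] If $S$ is triangulable, there is a triangulable $X\supseteq S$, depending on $\alpha$ but not on $\beta$, such that $\Delta_0^X(\alpha,\beta)\geq w_1(\alpha,\beta)/(p3^{p-1})$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $\|\sigma_\alpha-\sigma_\beta\|_\infty\leq\kappa_p(\alpha,\beta)$ on $X$, so Lemma \ref{L:basic}(i) applies.

(ii) Let $f$ be a Kat\v{e}tov function with, say, $a=\|f\|_{p,\alpha}<b=\|f\|_{p,\beta}$. Adding an arbitrarily small constant, we may assume that $f>0$. Fix $0<\eps<\eps'<b-a$ and an integer $N$ larger than the rank of
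\[
H_i(S\cap\{\sigma_\beta\leq a+\eps\})\to H_i(S\cap\{\sigma_\beta\leq a+\eps'\}).
\]
Let $\Sigma$ be a disjoint union of $N$ spheres of dimension $i$, with a metric of diameter at most $2\min f$. On $X=S\sqcup\Sigma\sqcup\{\ast\}$, put $d(z,y)=f(y)$ for $z\in\Sigma$, $y\in S$, and place $\ast$ at distance $L=2b+\diam(S\sqcup\Sigma)$ from all other points. This is a metric, and both centrality functions have maximum $L$. On $\Sigma$, we have $\sigma_\alpha=a$ and $\sigma_\beta=b$. The map of $\homol_i^\ast(\sigma_\alpha)$ from level $a$ to level $a+\eps+\eps'$ therefore has rank at least $N$. The map of $\homol_i^\ast(\sigma_\beta)$ from $a+\eps$ to $a+\eps'$ has rank less than $N$. By Lemma \ref{L:basic}(ii), $\Delta_i^X(\alpha,\beta)\geq\eps$.

(iii) Rescale so that $\diam S\leq1$. The $1$-Lipschitz functions $v$ with $\int v\,d\alpha=0$ satisfy $|v|\leq1$ and form a compact convex subset of $C(S)$. By the Hahn--Mazurkiewicz theorem, there is a continuous map $u\mapsto v_u$ from $[0,1]$ onto this set. The functions $f_u=(3^p+v_u)^{1/p}$ are $1$-Lipschitz and take values in $[2,4]$. On $X=S\sqcup[0,1]\sqcup\{\ast\}$, put
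\[
d(u,y)=f_u(y),\qquad d(u,u')=\max\{|u-u'|,\|f_u-f_{u'}\|_\infty\},
\]
and place $\ast$ at distance $10$ from all other points. This metric induces the disjoint union topology.

Both centrality functions are at most $1$ on $S$. On the interval, $\sigma_\alpha=3$, while $\sigma_\beta$ has minimum $t=(3^p-w_1(\alpha,\beta))^{1/p}\geq2$ by duality. Let $0<\eps<\eps'<3-t$. The map of $\homol_0^\ast(\sigma_\beta)$ from $t$ to $t+\eps+\eps'$ has rank greater than $\dim H_0(S)$, whereas $\homol_0^\ast(\sigma_\alpha)$ equals $H_0(S)$ at level $t+\eps$. Hence $\Delta_0^X(\alpha,\beta)\geq3-t$, and \eqref{E:power} concludes the proof.
\end{proof}

\begin{corollary}\label{C:w1}
For every $mm$-space $(X,d,\alpha)$, there is $C=C(X,\alpha,p)$ such that
\[
\ex\sup_i\Delta_i^X(\alpha_n,\alpha)\leq C\,\ex\,w_1(\alpha_n,\alpha)\qquad\text{for all } n.
\]
In particular, the left side is $O(n^{-1/s})$ for every $s>d_1^\ast(\alpha)$.
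\end{corollary}
\begin{proof}
If $\alpha$ is a Dirac measure, then $\alpha_n=\alpha$. Otherwise, use Theorem \ref{T:stab}(i), Proposition \ref{P:compare}, and the estimate $\ex\,w_1(\alpha_n,\alpha)=O(n^{-1/s})$ for $s>d_1^\ast(\alpha)$ \cite{dudley69,weedbach}.
\end{proof}

The definition in \cite{weedbach} gives $d_1^\ast\leq d_p^\ast$, so the corollary contains \eqref{E:old}. By Theorem \ref{T:stab}(iii), it cannot be improved without information about the ambient space.

\smallskip
\noindent{\em Remark.} First-order distortion also suffices for measures on different spaces. The distance $\delta_p$ of \cite[Definition 4.3]{hmm} is the infimum of those $\eps$ for which there are continuous maps $\phi\colon X\to Y$, $\psi\colon Y\to X$ and a coupling $\mu$ with two properties. First, $\|d_X(x,\cdot)-d_Y(y,\cdot)\|_{p,\mu}\leq\eps$ whenever $y=\phi(x)$ or $x=\psi(y)$. Second, there are homotopies from the identities to the cones on $\psi\circ\phi$ and $\phi\circ\psi$ that raise $\sigma_\alpha^\ast$ and $\sigma_\beta^\ast$ by at most $2\eps$. Define $\delta_{p,1}\leq\delta_p$ by using $\|\cdot\|_{1,\mu}$ in the first condition. If both diameters are at most $1$ and $m_\alpha>0$, then
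\[
d_I\big(\homol_i^\ast(\sigma_\alpha),\homol_i^\ast(\sigma_\beta)\big)\leq p\,m_\alpha^{1-p}\,\delta_{p,1}.
\]
Indeed, \eqref{E:power} gives $|\sigma_\alpha(x)-\sigma_\beta(y)|\leq pm_\alpha^{1-p}\eps$ for the pairs above. Since $pm_\alpha^{1-p}\geq1$, the cones on $\phi$ and $\psi$ induce an interleaving of this size, by \cite[Lemma 2.7(i) and Theorem 3.1]{hmm}.

\smallskip
\noindent{\em Example.} On two points at distance $1$, let $\alpha=(\frac12,\frac12)$ and $\beta=(\frac12+t,\frac12-t)$. Under any coupling, the two distance functions in the definition of $\delta_p$ differ by $1$ with probability at least $t$. Thus $\delta_p=w_p=t^{1/p}$, whereas $\kappa_p\asymp t$ and $\delta_{p,1}\leq t$.

\section{Estimation of Persistent Homology}\label{S:est}

\subsection{Entropy Profiles}

Let $y_1,\ldots,y_n$ be independent with law $\alpha$, and let $\alpha_n$ be their empirical measure. For triangulable $X$, the {\em minimax risk} in degree $i$ is
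\[
\risk_n^i(X)=\inf_T\sup_{\alpha\in\borel(X)}\ex\,d_B\big(T(y_1,\ldots,y_n),PD_i^\ast(\alpha)\big),
\]
where $T$ ranges over all measurable maps from $X^n$ to persistence diagrams. Recall that $\eps_k=2^{-k}$.

\begin{definition}
An entropy profile is a non-decreasing real sequence $E=(E_k)_{k\geq1}$ with $E_k\geq k$. The class $\class(E)$ consists of all spaces of diameter at most $1$ that are covered, for each $k\geq1$, by at most $2^{E_k}$ closed balls of radius $\eps_k$. We let $\risk_n^i(E)$ be the supremum of $\risk_n^i(X)$ over triangulable $X\in\class(E)$. A degree $i\geq0$ is admissible if $\inf_k(E_k-ik)>-\infty$.
\end{definition}

Every space of diameter at most $1$ belongs to some $\class(E)$. The condition $E_k\geq k$ is mild, since a connected space of diameter $1$ already requires $2^{k-1}$ balls. Degrees $0$ and $1$ are always admissible.

If $i$ is not admissible, there is nothing to estimate. Every $X\in\class(E)$ then has zero $i$-dimensional Hausdorff measure, hence topological dimension less than $i$ \cite[Chapter VII]{hw}. For triangulable $X$, inclusions between sublevel sets at distinct levels factor through subpolyhedra, so $PD_i^\ast(\alpha)$ is empty.

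Fix $E$ and $n$, and recall that $h_k=\min\{1,E_k/n\}$. Let $k_0$ be the least $k\geq1$ with $h_k>\eps_k^p$. For $p>2$, formula \eqref{E:phi} reads $\Phi_{n,p}(E)=n^{-1/p}+A+B$, where
\begin{equation}\label{E:AB}
A=\max_{k<k_0}\eps_k^{2-p/2}\sqrt{h_k}\,,\qquad B=\Big(\sum_{k\geq k_0}\eps_k^ph_k\Big)^{1/p}.
\end{equation}
The definition of $k_0$ implies that
\begin{equation}\label{E:ABfacts}
A\leq\sup_k\eps_kh_k^{1/p}\qquad\text{and}\qquad B>\eps_{k_0}^2.
\end{equation}
For every $p$, we have $\Phi_{n,p}(E)\geq n^{-1/r}/2$.

\subsection{Localization about a Fr\'echet Mean}\label{S:local}

In this subsection, $\diam X\leq1$ and $\alpha$ is not a Dirac measure. Write $\sigma=\sigma_\alpha$, $\sigma_n=\sigma_{\alpha_n}$ and $m=m_\alpha>0$. Choose $o\in X$ with $\sigma(o)=m$ and put $\rho=d(o,\cdot)$. By \eqref{E:kat}, $\rho\leq2\sigma$. Define
\[
F_x(y)=\frac{d(x,y)^p-\rho(y)^p}{\sigma(x)^{p-1}},\qquad
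R(v)=\frac1n\sum_{\ell=1}^n\xi_\ell\,v(y_\ell),
\]
where the $\xi_\ell$ are independent uniform signs, independent of the sample. Note that $F_o=0$. We write $\ex_\xi$ for expectation over the signs alone. For $q<\infty$, $\|\cdot\|_q$ denotes the norm of $\mathbb{L}_q(\alpha_n)$.

\begin{lemma}\label{L:reduce}
$\ex\|\sigma_n-\sigma\|_\infty\lesssim\min\{n^{-1/r},\,m^{1-r/2}n^{-1/2}\}+\ex\sup_x|R(F_x)|$.
\end{lemma}
\begin{proof}
Let $M=\max\{\sigma,\sigma_n\}$ and $a=\sigma_n(o)$. For every $x$, we have $M(o)\leq M(x)+\rho(x)\leq3M(x)$. Using both inequalities in \eqref{E:power},
\[
|\sigma_n(x)-\sigma(x)|\leq\frac{|a^p-m^p|}{M(x)^{p-1}}+\Big|\int F_x\,d(\alpha_n-\alpha)\Big|
\leq p3^{p-1}|a-m|+\Big|\int F_x\,d(\alpha_n-\alpha)\Big|.
\]
By symmetrization \cite[Lemma 2.3.1]{vdvw}, the expected supremum of the last term is at most $2\,\ex\sup_x|R(F_x)|$.

Since $\rho\leq1$, we have $\ex(a^p-m^p)^2\leq m^p/n$. By \eqref{E:power},
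\[
\ex|a-m|\leq m^{1-p/2}n^{-1/2}\leq m^{1-r/2}n^{-1/2}.
\]
This suffices for $p\leq2$. For $p>2$, we also have $|a-m|^p\leq(a^{p/2}-m^{p/2})^2\leq m^{-p}(a^p-m^p)^2$, so that $\ex|a-m|\leq n^{-1/p}$.
\end{proof}

Let $J=\{j\geq1:\eps_j>m/4\}$. For $j\in J$, put
\[
Z_j=\{x:\eps_j\leq\sigma(x)\leq5\eps_j\},\qquad U_j=10+\rho/\eps_j,\qquad\Lambda=10+4\sigma_n(o)/m.
\]
For each $x$, there is a unique $j(x)\in J$ with $2\eps_{j(x)}\leq\sigma(x)<4\eps_{j(x)}$. By \eqref{E:kat}, $Z_{j(x)}$ contains the closed ball of radius $\eps_{j(x)}$ about $x$. The next lemma says that one weight controls all increments of $F_x$ on $Z_j$.

\begin{lemma}\label{L:weight}
For $j\in J$ and $x,x'\in Z_j$, we have, pointwise on $X$,
\begin{equation}\label{E:incr}
|F_x|\leq10p\,\eps_jU_j^{p-1},\qquad|F_x-F_{x'}|\leq10p^2\,d(x,x')\,U_j^{p-1}.
\end{equation}
Moreover, $\ex\Lambda^{p-1}\leq14^{p-1}$ and
\begin{equation}\label{E:norms}
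\|U_j\|_p\leq\Lambda,\qquad\|U_j^{p-1}\|_2\leq\Lambda^{p-1}\eps_j^{1-r/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $z\in Z_j\cup\{o\}$, we have $\rho(z)\leq10\eps_j$, hence $d(z,\cdot)\leq\eps_jU_j$. For two such points, \eqref{E:power} gives
\[
|d(z,\cdot)^p-d(z',\cdot)^p|\leq p\,d(z,z')(\eps_jU_j)^{p-1}.
\]
Taking $(z,z')=(x,o)$ proves the first inequality in \eqref{E:incr}. For the second, note that $|\sigma(x)^{1-p}-\sigma(x')^{1-p}|\leq(p-1)\eps_j^{-p}d(x,x')$. Changing the numerator and then the denominator of $F_x$, we obtain
\[
|F_x-F_{x'}|\leq\big(p+10p(p-1)\big)\,d(x,x')\,U_j^{p-1}.
\]

As $\ex\,\sigma_n(o)^p=m^p$, we have $(\ex\Lambda^p)^{1/p}\leq14$. Also, $\|U_j\|_p\leq10+\sigma_n(o)/\eps_j\leq\Lambda$. For $p\leq2$, the last claim follows from $2(p-1)\leq p$. For $p>2$, use $U_j\leq6/\eps_j\leq\Lambda/\eps_j$, which gives $U_j^{2p-2}\leq(\Lambda/\eps_j)^{p-2}U_j^p$.
\end{proof}

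For a function $v$ and $0<h\leq1$, define
\[
K(v,h)=\min_\Omega\big(\|v\one_\Omega\|_1+\sqrt h\,\|v\one_{\Omega^c}\|_2\big),
\]
where $\Omega$ ranges over the subsets of $\{y_1,\ldots,y_n\}$. This quantity is homogeneous and monotone in $|v|$.

\begin{lemma}\label{L:sum}
For every sample and every $j\in J$,
\[
\sum_{k\geq j}\eps_kK(U_j^{p-1},h_k)\lesssim\Lambda^{p-1}\min\{\Phi_{n,p}(E),\,m^{1-r/2}\Phi_{n,2}(E)\}.
\]
\end{lemma}
\begin{proof}
Put $U=U_j/\Lambda$, so that $\|U\|_p\leq1$. The choice $\Omega=\emptyset$ and \eqref{E:norms} give
\begin{equation}\label{E:ltwo}
K(U^{p-1},h_k)\leq\eps_j^{1-r/2}\sqrt{h_k}.
\end{equation}
Since $\eps_j>m/4$, this proves the second bound, and also the first if $p\leq2$.

Let $p>2$. By \eqref{E:ltwo}, the terms with $j\leq k<k_0$ add up to at most
\[
A\sum_{k\geq j}(\eps_k/\eps_j)^{p/2-1}\lesssim A.
\]
For $k\geq k_0$, choose $\Omega_k=\{BU>\eps_k\}$. Summing geometric series at each sample point,
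\[
\sum_k\eps_kU^{p-1}\one_{\Omega_k}\leq2BU^p,\qquad
\sum_k\eps_k^{2-p}U^{2p-2}\one_{\Omega_k^c}\lesssim B^{2-p}U^p.
\]
We integrate against $\alpha_n$ and apply the Cauchy--Schwarz inequality to obtain
\[
\sum_{k\geq k_0}\eps_kK(U^{p-1},h_k)\leq2B+\Big(\sum_{k\geq k_0}\eps_k^ph_k\Big)^{1/2}\Big(\sum_{k\geq k_0}\eps_k^{2-p}\|U^{p-1}\one_{\Omega_k^c}\|_2^2\Big)^{1/2}\lesssim B.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:upper}
If $X\in\class(E)$, then
\[
\ex\|\sigma_n-\sigma\|_\infty\lesssim\min\{\Phi_{n,p}(E),\,m^{1-r/2}\Phi_{n,2}(E)\}.
\]
\end{proposition}
\begin{proof}
For $k\geq1$, let $T_k$ be an $\eps_k$-net with $|T_k|\leq2^{E_k}$, and let $\pi_kx\in T_k$ be nearest to $x$. Put $T_0=\emptyset$ and
\[
\mathcal{G}_k=\{F_z-F_{z'}:z\in T_k,\ z'\in T_{k-1}\cup\{o\}\},\qquad\text{so that}\quad|\mathcal{G}_k|\leq8^{E_k}.
\]
Condition on the sample. For any $v$ and $u\geq1$, the probability that $|R(v)|>uK(v,h_k)$ is at most $2e^{-u^2E_k/2}$. If $h_k=1$, this holds because $|R(v)|\leq\|v\|_1\leq K(v,1)$. If $h_k=E_k/n$, take an optimal $\Omega$, bound $|R(v\one_\Omega)|$ by $\|v\one_\Omega\|_1$, and apply Hoeffding's inequality to $R(v\one_{\Omega^c})$.

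Let $\Xi$ be the infimum of those $u\geq0$ such that $|R(v)|\leq uK(v,h_k)$ for all $k$ and all $v\in\mathcal{G}_k$. For $u\geq3$, the probability that $\Xi>u$ is at most
\[
2\sum_k8^{E_k}e^{-u^2E_k/2}\leq2\sum_ke^{-u^2k/4}.
\]
Therefore $\ex_\xi\Xi\leq4$.

Given $x$, let $j=j(x)$. The points $x$ and $\pi_kx$, $k\geq j$, lie in $Z_j$. Put $v_j=F_{\pi_jx}$, and $v_k=F_{\pi_kx}-F_{\pi_{k-1}x}$ for $k>j$. Then $v_k\in\mathcal{G}_k$. By \eqref{E:incr}, $F_x=\sum_{k\geq j}v_k$ and $|v_k|\leq30p^2\eps_kU_j^{p-1}$. Consequently,
\[
\sup_x|R(F_x)|\leq30p^2\,\Xi\,\max_{j\in J}\sum_{k\geq j}\eps_kK(U_j^{p-1},h_k).
\]
Take expectations, first over the signs and then over the sample, using Lemma \ref{L:sum} and $\ex\Lambda^{p-1}\lesssim1$. The result follows from Lemma \ref{L:reduce}.
\end{proof}

\subsection{A Construction of Hard Spaces}

Say that a finite family $(\beta_a)$ of probability measures is {\em indistinguishable} from $\alpha$ if the total variation distance between $\alpha^{\otimes n}$ and the average of the measures $\beta_a^{\otimes n}$ is at most $1/2$. Part (i) of the next lemma is Le Cam's argument.

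\begin{lemma}\label{L:lecam}
Let $(\beta_a)$ be indistinguishable from $\alpha$ on a triangulable space $X$, and let $g>0$.
\begin{itemize}
\item[(i)] If $\Delta_i^X(\alpha,\beta_a)\geq g$ for all $a$, then $\risk_n^i(X)\geq g/4$.
\item[(ii)] Suppose that $X\in\class(E)$ is finite and that, for all $a$,
\[
m_{\beta_a}\leq m_\alpha-g,\qquad\max\sigma_{\beta_a}\geq m_{\beta_a}+2g.
\]
Then $\risk_n^i(E)\geq g/4$ for every admissible $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For an estimator $T$, let $\varphi=\min\{g,d_B(T,PD_i^\ast(\alpha))\}$. The loss is at least $\varphi$ under $\alpha$ and at least $g-\varphi$ under each $\beta_a$. The expectations of $\varphi$ under $\alpha^{\otimes n}$ and under the mixture differ by at most $g/2$. Thus the risk at $\alpha$ and the average risk at the $\beta_a$ add up to at least $g/2$.

(ii) For $i=0$, use (i) and Lemma \ref{L:basic}(iii). For $i\geq1$, give $Y=X\times\mathbb{S}^i$ the maximum metric, where the sphere is round with small diameter $\eta$. If $\eps_k\geq\eta$, then $Y$ needs no more balls of radius $\eps_k$ than $X$ does. Otherwise, it needs at most $C_i|X|\eta^i2^{ik}$ balls. Admissibility therefore gives $Y\in\class(E)$ for all small $\eta$.

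Place the measures on one slice $X\times\{\mathrm{pt}\}$ and let $\pi\colon Y\to X$ be the projection. Their centrality functions on $Y$ are within $\eta$ of $\sigma_\alpha\circ\pi$ and $\sigma_{\beta_a}\circ\pi$. In $\homol_i^\ast(\sigma_{\beta_a}\circ\pi)$, the sphere over a minimizer gives a class that is non-zero at all levels in $[m_{\beta_a},m_{\beta_a}+2g)$. The module $\homol_i^\ast(\sigma_\alpha\circ\pi)$ vanishes below $m_{\beta_a}+g$. Lemma \ref{L:basic}(i) and (ii) yield $\Delta_i^Y(\alpha,\beta_a)\geq g-2\eta$. Apply (i) and let $\eta\to0$.
\end{proof}

Our spaces consist of a small core, which carries most of the mass, and some distant shells. One point of the core is made more central by biasing the mass on the shells at several scales at once. The following definition lists the parameters.

\begin{definition}\label{D:design}
A design consists of:
\begin{itemize}
\item[(a)] a finite non-empty set $I$ of positive integers such that $h_l\geq2h_k$ whenever $k<l$ belong to $I$; we put $s=2\eps_{\min I}$;
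\item[(b)] a finite set $Q\subset(0,2/s]$ such that $u'\geq2u$ whenever $u<u'$ belong to $Q$, and weights $t_u>0$ with $\sum_{u\in Q}t_u\leq1$ and $\sum_{u\in Q}t_uu^p\leq1$;
\item[(c)] elements $u_k\in Q$ and numbers $\lambda_k>0$, for $k\in I$, such that $t_{u_k}\lambda_k^2\leq h_k$ for each $k$, and $\sum_{k:\,u_k=u}\lambda_k^2\leq1$ for each $u$.
\end{itemize}
Its value is $\Gamma=\sum_{k\in I}t_{u_k}u_k^{p-1}\lambda_k\eps_k$.
\end{definition}

\begin{proposition}\label{P:design}
For every design and every admissible $i$, we have $\risk_n^i(E)\gtrsim\Gamma$.
\end{proposition}
\begin{proof}
{\em The space.} Let $b_k=\lceil nh_k/8\rceil$ and $G=\prod_{k\in I}\mathbb{F}_2^{b_k}$. For $x,z\in G$, put
\[
d_G(x,z)=\sum_{k\in I}\eps_k\one[x_k\neq z_k],\qquad c(x,z)=\sum_{k\in I}\eps_k\langle x_k,z_k\rangle,
\]
where the dot product modulo $2$ is read as the real number $0$ or $1$. Both functions take values in $[0,s]$, and $c$ is $1$-Lipschitz in each variable for the metric $d_G$. The core is $G^\times=\{x\in G:x_k\neq0\text{ for all }k\}$, and the shells are the sets $G\times\{u\}$, $u\in Q$. With $L_u=s(u+8)$, define distances on $X=G^\times\sqcup(G\times Q)$ by
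\begin{gather*}
d(x,x')=d_G(x,x'),\qquad d\big(x,(z,u)\big)=L_u+c(x,z),\\
d\big((z,u),(z',u')\big)=d_G(z,z')+|L_u-L_{u'}|.
\end{gather*}
The triangle inequalities that involve both parts of $X$ follow from the Lipschitz property of $c$ and from $s+|L_u-L_{u'}|\leq L_u+L_{u'}$. Since $su\leq2$ and $s\leq1$, we have $\diam X\leq11$.

\smallskip
{\em Covering numbers.} The numbers $nh_k$ lie in $[1,E_k]$ and at least double along $I$. Hence, for each $l\geq1$,
\[
\sum_{k\in I,\,k\leq l}b_k\leq E_l/4+1+\log_2E_l.
\]
At most $l+1$ of the numbers $su$ exceed $\eps_l$. Divide $X$ into the core, the shells with $su>\eps_l$, and the union of the remaining shells. Subdivide each part according to the coordinates with $k\leq l$. The resulting pieces have diameter at most $2\eps_l$. For $l\geq12$, the binary logarithm of their number is at most
\[
\log_2(l+3)+E_l/4+1+\log_2E_l\leq E_l,
\]
because $E_l\geq l\geq12$. After the metric is multiplied by $2^{-15}$, one ball of radius $\eps_l$ suffices for $l\leq11$. Thus the rescaled space belongs to $\class(E)$. We continue with the unscaled metric.

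\smallskip
{\em The measures.} Let $\gamma=10^{-p-2}$. Let $\alpha$ spread mass $\gamma t_u$ uniformly over $G\times\{u\}$, and the remaining mass, which exceeds $1/2$, uniformly over the core. For $a\in G^\times$, let $\beta_a$ have density $f_a$ with respect to $\alpha$, where $f_a=1$ on the core and
\[
f_a(z,u)=\prod_{k:\,u_k=u}\big(1+\lambda_k(-1)^{\langle a_k,z_k\rangle}\big).
\]
For uniform $z\in G$, the bits $\langle a_k,z_k\rangle$ are independent and fair. Therefore $\beta_a$ gives each shell the same mass as $\alpha$ does.

The same observation, together with the homogeneity of $(G^\times,d_G)$, shows that $\sigma_\alpha$ is constant on the core. There, by (b) and Minkowski's inequality,
\[
\sigma_\alpha^p\leq s^p+\gamma s^p\sum_ut_u(u+9)^p\leq s^p(1+10^p\gamma)\leq2s^p.
\]
On the shells, $\sigma_\alpha$ and $\sigma_{\beta_a}$ are at least $2^{-1/p}\cdot8s\geq4s$. Hence $\sigma_\alpha=m_\alpha\leq2s$ on the core, and $\max\sigma_{\beta_a}\geq2m_\alpha$.

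Under $\beta_a$ conditioned on the shell $u$, the bits $\langle a_k,z_k\rangle$ are still independent. Those with $u_k=u$ have mean $(1-\lambda_k)/2$, and the others are fair. Coupling them monotonically with fair bits and using $d(a,(z,u))\geq L_u\geq su$, we get
\[
m_\alpha^p-\sigma_{\beta_a}(a)^p\geq\sum_{k\in I}\gamma t_{u_k}\,pL_{u_k}^{p-1}\,\frac{\lambda_k\eps_k}2\geq\frac{\gamma p}2s^{p-1}\Gamma.
\]
By \eqref{E:power}, $m_{\beta_a}\leq m_\alpha-g$ with $g=2^{-p}\gamma\Gamma$. It follows that $\max\sigma_{\beta_a}\geq2m_\alpha\geq m_{\beta_a}+2g$.

\smallskip
{\em Indistinguishability.} Orthogonality of characters, condition (c), and the inequality $e^w-1\leq2w$ for $0\leq w\leq1$ give
\[
\int f_af_{a'}\,d\alpha=1+\gamma\sum_ut_u\Big(\prod_{k:\,u_k=u}\big(1+\lambda_k^2\one[a_k=a_k']\big)-1\Big)
\leq1+2\gamma\sum_{k\in I}h_k\one[a_k=a_k'].
\]
Let $\chi^2$ be the chi-square divergence of the average of the $\beta_a^{\otimes n}$ from $\alpha^{\otimes n}$. Then $1+\chi^2$ is the mean of $(\int f_af_{a'}\,d\alpha)^n$ over independent uniform $a,a'\in G^\times$. The events $a_k=a_k'$ are independent, with probabilities $1/(2^{b_k}-1)$. Also, $2\gamma nh_k\leq0.016\,b_k$, and each value of $b_k$ occurs at most four times, by (a). Therefore
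\[
1+\chi^2\leq\prod_{k\in I}\Big(1+\frac{e^{0.016b_k}-1}{2^{b_k}-1}\Big)
\leq\exp\Big(8\sum_{b\geq1}\frac{e^{0.016b}-1}{2^b}\Big)<e^{0.3}<2.
\]
The total variation distance is at most $\frac12\sqrt{\chi^2}\leq\frac12$. Lemma \ref{L:lecam}(ii), applied to the rescaled space, gives $\risk_n^i(E)\geq2^{-17}g$.
\end{proof}

\subsection{Minimax Rates}

\begin{theorem}[Minimax Rate for Persistence Diagrams]\label{T:main}
For every $p\in[1,\infty)$, entropy profile $E$, admissible degree $i$ and $n\geq1$,
\[
\risk_n^i(E)\ \asymp\ \sup_{X\in\class(E)}\ \sup_{\alpha\in\borel(X)}\ \ex\sup_{j\geq0}\Delta_j^X(\alpha_n,\alpha)\ \asymp\ \Phi_{n,p}(E).
\]
The constants depend only on $p$.
\end{theorem}
\begin{proof}
The first quantity is at most the second, since the empirical diagram is an estimator. The second is $\lesssim\Phi_{n,p}(E)$ by Lemma \ref{L:basic}(i) and Proposition \ref{P:upper}; Dirac measures contribute no error. It remains to show that $\risk_n^i(E)\gtrsim\Phi_{n,p}(E)$.

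Given $k_1\geq1$, define $I(k_1)=\{k_1<k_2<\cdots\}$ by letting $k_{\nu+1}$ be the least $k$ with $h_k\geq2h_{k_\nu}$, for as long as such $k$ exists. This set is finite, satisfies Definition \ref{D:design}(a), and has $\sum_{k\in I(k_1)}h_k\leq2$. Grouping each $k\geq k_1$ with the largest element of $I(k_1)$ that does not exceed it, we find
\begin{equation}\label{E:greedy}
\sum_{k\geq k_1}\eps_k\sqrt{h_k}\leq2\sqrt2\sum_{k\in I(k_1)}\eps_k\sqrt{h_k},\qquad
\sum_{k\geq k_1}\eps_k^ph_k\leq4\sum_{k\in I(k_1)}\eps_k^ph_k.
\end{equation}

For $p\leq2$, take $I=I(1)$, $Q=\{1\}$, $t_1=1$ and $\lambda_k^2=h_k/2$. By \eqref{E:greedy}, this design has value at least $\Phi_{n,p}(E)/4$, and Proposition \ref{P:design} applies.

For $p>2$, we treat the three terms of $\Phi_{n,p}(E)$ separately. Given $k<k_0$, take
\[
I=\{k\},\qquad Q=\{1/\eps_k\},\qquad t_{1/\eps_k}=\eps_k^p,\qquad\lambda_k^2=h_k/\eps_k^p\leq1.
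\]
This is a design of value $\eps_k^{2-p/2}\sqrt{h_k}$. Hence $\risk_n^i(E)\gtrsim A$.

Next, give each scale its own shell by taking
\[
I=I(k_0),\qquad u_k=\eps_k/B,\qquad Q=\{u_k:k\in I\},\qquad t_{u_k}=h_k/2,\qquad\lambda_k=1.
\]
By \eqref{E:ABfacts}, $u_k<1/\eps_{k_0}=2/s$. Moreover, $\sum t_u\leq1$, and $\sum t_uu^p\leq1/2$ by \eqref{E:AB}. So this is a design. Its value is $\frac12B^{1-p}\sum_{k\in I}\eps_k^ph_k\geq B/8$, by \eqref{E:greedy}. Hence $\risk_n^i(E)\gtrsim B$.

Finally, on two points at distance $1$, let $\beta=(1,0)$ and $\alpha=(1-t,t)$ with $t=1/(2n)$. These are indistinguishable, and $m_\beta=0$, $\max\sigma_\beta=1$, $m_\alpha=t^{1/p}$. Lemma \ref{L:lecam}(ii), with $g=t^{1/p}/2$, gives $\risk_n^i(E)\gtrsim n^{-1/p}$.
\end{proof}

\begin{corollary}\label{C:rates}
\begin{itemize}
\item[(i)] Let $E_k=Dk$ with $1\leq D\leq n$, and let $i\leq D$. Then
\[
\risk_n^i(E)\asymp n^{-1/p}+
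\begin{cases}
\sqrt{D/n}, & p<4,\\
\big(\frac Dn\log\frac{en}D\big)^{2/p}, & p\geq4.
\end{cases}
\]
\item[(ii)] Let $E_k=k+2^{qk}$ with $q>0$. For all $i\geq0$ and $n\geq2$, with constants that also depend on $q$,
\[
\risk_n^i(E)\asymp
\begin{cases}
n^{-1/2}\log n, & p\leq q=2,\\
(n^{-1}\log n)^{1/p}, & p=q>2,\\
n^{-1/\max\{2,p,q\}}, & \text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{corollary}
\begin{proof}
(i) Put $\tau=D/n$. For $p\leq2$, the sum in \eqref{E:phi} is of order $\sqrt\tau$. For $p>2$, $k_0$ is the least $k$ with $\tau k>2^{-pk}$. Thus $k_0\asymp\log(e/\tau)$ and $\eps_{k_0}^p\asymp h_{k_0}\asymp\tau\log(e/\tau)$, which gives $B\asymp(\tau\log(e/\tau))^{2/p}$. If $p\geq4$, the terms defining $A$ increase with $k$, so $A\leq\eps_{k_0-1}^2\leq4B$. If $p<4$, then $A+B\lesssim\sqrt\tau$, and the term $k=1$ gives the reverse inequality.

(ii) Here $h_k\asymp\min\{1,\eps_k^{-q}/n\}$. For $p\leq2$, split the sum in \eqref{E:phi} at $\eps_k=n^{-1/q}$. For $p>2$, \eqref{E:ABfacts} gives $A\lesssim n^{-1/\max\{p,q\}}$. Moreover, $\eps_{k_0}\asymp n^{-1/(p+q)}$ and
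\[
B^p\asymp\sum_{k\geq k_0}\min\{\eps_k^p,\eps_k^{p-q}/n\}.
\]
This sum is $O(1/n)$ if $q<p$, of order $n^{-1}\log n$ if $q=p$, and of order $n^{-p/q}$ if $q>p$.
\end{proof}

\noindent{\em Remark.} Take $D=n$ and $i=0$ in (i). For each $n$, the proof yields a finite space of diameter at most $1$ whose minimax risk is bounded below independently of $n$. Hence no rate holds uniformly over all spaces. Finitely supported measures have $d_p^\ast(\alpha)=2p$. It follows that the constant in \cite[Theorem 4.8(b)]{hmm}, which is stated to depend only on $s$ and $p$, must also be allowed to depend on the $mm$-space, as it does in \cite{weedbach}.

\section{Data on Manifolds and Spaces of Negative Type}\label{S:fixed}

We now fix the space $X$. We first give a lower bound that holds on every triangulable space, and then two conditions under which it is attained.

\begin{proposition}\label{P:every}
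If $X$ is triangulable and $\diam X=1$, then $\risk_n^0(X)\geq n^{-1/r}/48$.
\end{proposition}
\begin{proof}
Choose $x,x'$ at distance $1$, and let $\beta_t$ give them masses $1-t$ and $t$, where $0\leq t\leq1/2$. Every point is at distance at least $1/2$ from $x$ or $x'$. Thus $m_{\beta_t}\geq t^{1/p}/2$, while $m_{\beta_0}=0$. By Lemmas \ref{L:basic}(iii) and \ref{L:lecam}(i), it suffices to find two indistinguishable measures whose minima differ by at least $n^{-1/r}/12$. For $p\geq2$, take $t=0$ and $t=1/(2n)$.

For $p<2$, let $N=\lceil2\sqrt n\rceil$, $\omega=\pi/(4N)$, and $t_l=\sin^2(l\omega)$ for $0\leq l\leq N$. Consecutive measures $\beta_{t_l}$ have Hellinger affinity $\cos\omega$. The total variation distance between their $n$th powers is therefore at most $(1-\cos^{2n}\omega)^{1/2}\leq\sqrt n\,\omega<1/2$. Since $m_{\beta_{1/2}}\geq1/4$, the minima of some consecutive pair differ by at least $1/(4N)\geq1/(12\sqrt n)$.
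\end{proof}

A space has {\em negative type} if $d(x,y)=\|\Psi(x)-\Psi(y)\|^2$ for some map $\Psi$ into a Hilbert space. Examples include round spheres, weighted trees, and subsets of Hilbert space, of real hyperbolic spaces, and of $\mathbb{L}_q$ for $1\leq q\leq2$ (cf.\,\cite{meckes}). Their covering numbers can grow arbitrarily fast. Let $N(\eps)$ denote the least number of closed balls of radius $\eps$ that cover $X$.

\begin{theorem}[Convergence on a Fixed Space]\label{T:fixed}
Let $\diam X=1$, and suppose that either
\begin{itemize}
\item[(a)] $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$, or
\item[(b)] $X$ has negative type.
\end{itemize}
Then, for all $n$ and all $\alpha\in\borel(X)$ other than Dirac measures,
\[
\ex\sup_i\Delta_i^X(\alpha_n,\alpha)\leq C\min\{n^{-1/r},\,m_\alpha^{1-r/2}n^{-1/2}\}.
\]
The constant $C$ depends only on $p$ and the integral in case (a), and only on $p$ in case (b). If $X$ is also triangulable, then $n^{-1/r}/48\leq\risk_n^0(X)\leq Cn^{-1/r}$.
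\end{theorem}
\begin{proof}
By Lemma \ref{L:basic}(i) and Proposition \ref{P:every}, it is enough to bound $\ex\|\sigma_n-\sigma\|_\infty$.

(a) Take $E_k=k+\log_2N(\eps_k)$. Then $\Theta=\sum_k\eps_k\sqrt{E_k}$ is bounded in terms of the integral, and $\Phi_{n,2}(E)\leq\Theta n^{-1/2}$. For $p>2$, \eqref{E:ABfacts} gives
\[
A+B\leq2\Big(\sum_k\eps_k^pE_k/n\Big)^{1/p}\leq2(\Theta^2/n)^{1/p}.
\]
Apply Proposition \ref{P:upper}.

(b) We use the notation of Section \ref{S:local}, and the contraction principle \cite[Theorem 4.12]{lt}: if $W\subset\real^n$ is bounded and the functions $\varphi_\ell$ are $1$-Lipschitz with $\varphi_\ell(0)=0$, then
\[
\ex_\xi\sup_{w\in W}\Big|\sum_\ell\xi_\ell\varphi_\ell(w_\ell)\Big|\leq2\,\ex_\xi\sup_{w\in W}\Big|\sum_\ell\xi_\ell w_\ell\Big|.
\]
Let $j\in J$ with $Z_j\neq\emptyset$. For $x\in Z_j$, both $d(x,y_\ell)$ and $\rho(y_\ell)$ lie in $[0,\eps_jU_j(y_\ell)]$. On this interval, the $p$th power is Lipschitz with constant $p(\eps_jU_j(y_\ell))^{p-1}$. Since $\sigma(x)\geq\eps_j$, contraction gives
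\[
M_j:=\ex_\xi\sup_{x\in Z_j}|R(F_x)|\leq2p\,\ex_\xi\sup_{x\in Z_j}\big|R\big(U_j^{p-1}(d(x,\cdot)-\rho)\big)\big|.
\]
Translate $\Psi$ so that $\Psi(o)=0$. Then
\[
d(x,y)-\rho(y)=\|\Psi(x)\|^2-2\langle\Psi(x),\Psi(y)\rangle.
\]
Here $\|\Psi\|\leq1$ on $X$, and $\|\Psi(x)\|\leq\sqrt{10\eps_j}$ on $Z_j$. By orthogonality of the signs, $\ex_\xi|R(U_j^{p-1})|$ and $\ex_\xi\|R(U_j^{p-1}\Psi)\|$ are both at most $n^{-1/2}\|U_j^{p-1}\|_2$. Using \eqref{E:norms}, we obtain
\begin{equation}\label{E:neg}
M_j\lesssim\Lambda^{p-1}\sqrt{\eps_j}\;\eps_j^{1-r/2}n^{-1/2}.
\end{equation}
Hence $\sum_jM_j\lesssim\Lambda^{p-1}m^{1-r/2}n^{-1/2}$.

For $\eps_j\geq n^{-1/r}$, \eqref{E:neg} also gives $M_j\lesssim\Lambda^{p-1}\sqrt{\eps_j}\,n^{-1/r}$. For $\eps_j<n^{-1/r}$, we use $M_j\lesssim\Lambda^{p-1}\eps_j$, which follows from \eqref{E:incr} and \eqref{E:norms}. Thus $\sum_jM_j\lesssim\Lambda^{p-1}n^{-1/r}$ as well. The sets $Z_j$ cover $X$ and $\ex\Lambda^{p-1}\lesssim1$, so Lemma \ref{L:reduce} concludes the proof.
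\end{proof}

On a closed connected Riemannian manifold $M$ with heat kernel $K_t$, the multi-scale descriptors of \cite[Section 5]{hmm} use the diffusion distances $d_t(x,x')=\|K_t(x,\cdot)-K_t(x',\cdot)\|_{\mathbb{L}_p(M)}$.

\begin{corollary}
Let $M$ be a closed connected Riemannian manifold of positive dimension, equipped with the geodesic distance or with $d_t$, $t>0$. Then both $\risk_n^0(M)$ and $\sup_\alpha\ex\sup_i\Delta_i^M(\alpha_n,\alpha)$ are of exact order $\diam(M)\,n^{-1/\max\{2,p\}}$. For each fixed $\alpha$, the expected error is $O(n^{-1/2})$. For $d_t$ with $p\leq2$, the constants in the first assertion do not depend on $M$ or $t$.
\end{corollary}
\begin{proof}
The metric $d_t$ is at most a constant multiple of the geodesic distance and induces the same topology \cite[Section 5]{hmm}. In both cases, $M$ is triangulable and $N(\eps)=O(\eps^{-\dim M})$, so Theorem \ref{T:fixed}(a) applies after rescaling. For $p\leq2$, the space $(M,d_t)$ is isometric to a subset of $\mathbb{L}_p$, and (b) applies.
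\end{proof}

\section{Summary and Discussion}\label{S:final}

We determined the rate of convergence for persistence diagrams of centrality functions under two kinds of information. If only the measure is specified, the best general bound is of the order of $\ex\,w_1(\alpha_n,\alpha)$, for every $p$. If the covering numbers of the space are constrained, the minimax risk is $\Phi_{n,p}(E)$ in every admissible degree, and the empirical diagram attains it. For $p>2$, the worst measures can be close to Dirac measures, with their centrality governed by a small amount of distant mass. This accounts for the term $n^{-1/p}$ and for the change of regime at $p=4$.

Some questions remain open. Theorem \ref{T:main} concerns the worst case over a class, and the spaces in its lower bound depend on $n$. A particular member of the class can be much easier, as spaces of negative type show. We do not know a geometric formula for $\risk_n^i(X)$ that is valid on every individual space. We have not determined how the constants depend on $p$. Finally, as in \cite{hmm}, the domain $X$ is known to the estimator. When it must also be inferred from the sample, a reconstruction error enters, which the present results do not address.

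\begin{thebibliography}{99}
\small

\bibitem{structure} F. Chazal, V. de Silva, M. Glisse, and S. Oudot. {\em The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{robust} F. Chazal, B. Fasy, F. Lecci, B. Michel, A. Rinaldo, and L. Wasserman. Robust topological inference: distance to a measure and kernel distance. {\em J. Mach. Learn. Res.} 18, 2018.

\bibitem{cglm} F. Chazal, M. Glisse, C. Labru\`ere, and B. Michel. Optimal rates of convergence for persistence diagrams in topological data analysis. arXiv:1305.6239, 2013.

\bibitem{cmm} F. Chazal, P. Massart, and B. Michel. Rates of convergence for robust geometric inference. {\em Electron. J. Stat.} 10, 2016.

\bibitem{dkm} F. Dai, E. Kosov, and N. Murasko. Empirical approximation of $L_p$ norms. arXiv:2606.00347, 2026.

\bibitem{observable} E. L. dos Santos, L. V. Mauri, W. Mio, and T. Needham. The observable Wasserstein distance. arXiv:2605.09916, 2026.

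\bibitem{dudley67} R. M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. {\em J. Funct. Anal.} 1, 1967.

\bibitem{dudley69} R. M. Dudley. The speed of mean Glivenko--Cantelli convergence. {\em Ann. Math. Statist.} 40, 1969.

\bibitem{hmm} H. Hang, F. M\'emoli, and W. Mio. A topological study of functional data and Fr\'echet functions of metric measure spaces. arXiv:1811.06613, 2018.

\bibitem{hw} W. Hurewicz and H. Wallman. {\em Dimension Theory}. Princeton University Press, 1941.

\bibitem{ingster} Yu. I. Ingster and I. A. Suslina. {\em Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem{katetov} M. Kat\v{e}tov. On universal metric spaces. In {\em General Topology and its Relations to Modern Analysis and Algebra VI}. Heldermann, 1988.

\bibitem{lt} M. Ledoux and M. Talagrand. {\em Probability in Banach Spaces}. Springer, 1991.

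\bibitem{meckes} M. W. Meckes. Positive definite metric spaces. {\em Positivity} 17, 2013.

\bibitem{mendelson} S. Mendelson. Upper bounds on product and multiplier empirical processes. arXiv:1410.8003, 2014.

\bibitem{mioneedham} W. Mio and T. Needham. Robust representation and estimation of barycenters and modes of probability measures on metric spaces. arXiv:2505.09609, 2025.

\bibitem{ms} S. J. Montgomery-Smith. The distribution of Rademacher sums. {\em Proc. Amer. Math. Soc.} 109, 1990.

\bibitem{schotz} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. {\em Electron. J. Stat.} 13, 2019.

\bibitem{tsybakov} A. B. Tsybakov. {\em Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{vdvw} A. W. van der Vaart and J. A. Wellner. {\em Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{weedbach} J. Weed and F. Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. {\em Bernoulli} 25, 2019.

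\end{thebibliography}

\end{document}
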